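# A short proof that the rational rank of a lattice is a profinite invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kammeyer proved that irreducible lattices in the same semisimple Lie group have the same $\mathbb Q$-rank if their profinite completions are commensurable, unless the group is locally $\mathrm{SO}(n,1)$ or $\mathrm{SU}(n,1)$ or has type $D_{2n}$. We give a short proof that works over $\mathbb Q$ and follows a single parabolic subgroup. It uses no Tits indices, no classification over local fields, no adelic superrigidity and no comparison of number fields.

## 1. Introduction

Throughout, $G$ is a connected semisimple Lie group with finite center and no compact factors, not isogenous to $\mathrm{SO}^0(n,1)$ or $\mathrm{SU}(n,1)$ for any $n\ge2$. If $G$ contains an irreducible lattice, all simple factors of its complexified Lie algebra have the same type, called the *absolute type* of $G$. Two profinite groups are *commensurable* if they have isomorphic open subgroups.

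**Theorem A** (Kammeyer [K, Theorem 1]). *Suppose that $G$ does not have absolute type $D_{2n}$ for any $n\ge 2$. If two irreducible lattices $\Gamma,\Lambda\le G$ have commensurable profinite completions, then*
$$\operatorname{rank}_{\mathbb Q}\Gamma=\operatorname{rank}_{\mathbb Q}\Lambda .$$

To my knowledge, the proof in [K] is the only one so far. It writes the lattices as arithmetic groups over two number fields, matches the places of these fields, and reconstructs the global Tits diagrams from the local ones. Prasad and Rapinchuk [PR1] had earlier proved equality of Tits indices under the different hypothesis of weak commensurability.

### What is new

The contribution of this note is a simpler proof of Theorem A in full generality.

Superrigidity and a dimension count show that the $\mathbb Q$-groups $\mathbf G$ and $\mathbf H$ defining the lattices are isomorphic over every completion of $\mathbb Q$. Take a minimal parabolic $\mathbb Q$-subgroup $\mathbf P\le \mathbf G$ and consider its images under *all* complex isomorphisms:
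$$X=\{f(\mathbf P)\ :\ f\colon \mathbf G\to\mathbf H \text{ an isomorphism over }\mathbb C\}.$$
By construction, $X$ is defined over $\mathbb Q$ and has points over every completion. It is a single conjugacy class, essentially because $\mathbf P$ is conjugate to its opposite. So $X$ has a rational point, and counting the rational characters of this parabolic subgroup gives $\operatorname{rank}_{\mathbb Q}\mathbf H\ge\operatorname{rank}_{\mathbb Q}\mathbf G$.

The two proofs compare as follows.

| Task | In [K] | Here |
|---|---|---|
| Finite places | Adelic superrigidity [KK], matching the places of two number fields | Ordinary superrigidity, over $\mathbb Q$ |
| Infinite places | Signatures of arithmetically equivalent fields; uniqueness of compact forms | A dimension count |
| Outer automorphisms | Tits's classification over real and $p$-adic fields | $\mathbf P$ is conjugate to its opposite, and $\operatorname{Aut}\Phi=\pm W$ |
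| Reading off the rank | Quasi-split inner forms, their splitting fields and Tits diagrams | Comparing traces on two character groups |

Both proofs rest on arithmeticity, superrigidity and Harder's Hasse principle for flag varieties. No result of [K] is used here.

The idea of applying Harder's theorem to this problem comes from [K]. Applying superrigidity to representations obtained from the profinite completion is the idea behind [KK]. The relevance of opposition to rational parabolic subgroups is classical [T], and the trace comparison is Gassmann's argument.

Section 4, which is not needed for Theorem A, also gives a short proof of Kammeyer's result on the exceptional type $D_{2n}$.

## 2. Conventions and classical results

Put $\mathbb Q_\infty=\mathbb R$, and fix a field embedding $\mathbb Q_p\subset\mathbb C$ for each prime $p$. We identify varieties with their complex points. Thus a closed subvariety or a morphism of $F$-varieties is defined over $F\subset\mathbb C$ if and only if it is fixed by $\operatorname{Aut}(\mathbb C/F)$.

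Semisimple algebraic groups are connected. "Conjugate" means conjugate by a complex point unless stated otherwise. Two $\mathbb Q$-groups are *locally isomorphic* if they are isomorphic over $\mathbb Q_v$ for every $v\le\infty$.

Besides Chebotarev's theorem, we use the following results.

**(A) Arithmeticity** ([M, Theorem IX.1.11]; in rank one, [Co, GS]). Let $\Gamma\le G$ be an irreducible lattice. There are an adjoint $\mathbb Q$-simple group $\mathbf G$ and an epimorphism $\mathbf G(\mathbb R)^0\to G/Z(G)$ with compact kernel which maps a finite index subgroup of $\mathbf G(\mathbb Z)$ isomorphically onto a finite index subgroup of the image of $\Gamma$. The group $\mathbf G(\mathbb Z)$ is Zariski dense in $\mathbf G$ [B1].

Here $\mathbf G=\operatorname{Res}_{k/\mathbb Q}\mathbf G'$ for an absolutely simple group $\mathbf G'$ over a number field $k$. By definition,
$$\operatorname{rank}_{\mathbb Q}\Gamma=\operatorname{rank}_k\mathbf G'=\operatorname{rank}_{\mathbb Q}\mathbf G .$$
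We always have $\dim\mathbf G\ge\dim G$. Equality holds if this rank is positive, since then no factor $\mathbf G'(k_w)$ of $\mathbf G(\mathbb R)$ is compact.

**(S) Superrigidity** ([M, Chapter VIII, Theorems B and C]; in rank one, [Co, GS]; see also [BL, §2] and the discussion of [KK, Definition 3.1]). Let $\mathbf G$ be as in (A), and let $\mathbf L$ be an adjoint semisimple complex group. Every homomorphism from a finite index subgroup of $\mathbf G(\mathbb Z)$ to $\mathbf L$ with Zariski dense image agrees, on a finite index subgroup, with a morphism of algebraic groups $\mathbf G\to\mathbf L$.

This is often stated for the simply connected cover of $\mathbf G$. The resulting morphism is onto the centerless group $\mathbf L$, so it factors through $\mathbf G$.

**(P) Parabolic subgroups** [B2, §20]. Let $\mathbf G$ be a semisimple $F$-group. Its minimal parabolic $F$-subgroups are all conjugate. Two conjugate parabolic $F$-subgroups are conjugate under $\mathbf G(F)$.

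For $F=\mathbb Q$ and a parabolic $\mathbb Q$-subgroup $\mathbf P$, let $r(\mathbf P)$ be the rank of the group of characters of $\mathbf P$ defined over $\mathbb Q$. This is the dimension of the maximal split central torus of a Levi $\mathbb Q$-subgroup. We have
$$r(\mathbf P)\le\operatorname{rank}_{\mathbb Q}\mathbf G,\quad\text{with equality if $\mathbf P$ is minimal.}$$

**(R) Root systems** [Bou, Plates I–IX]. Every automorphism of an irreducible reduced root system not of type $D_{2n}$ has the form $\pm w$, with $w$ in the Weyl group. Indeed, the only other diagrams with a nontrivial symmetry are $A_m$ ($m\ge2$), $D_{2m+1}$ and $E_6$. In these cases that symmetry is $-w_0$, where $w_0$ is the longest element.

**(H) Hasse principle** (Harder [H, Satz 4.3.3], completed for $E_8$ by Chernousov [Ch]). A projective $\mathbb Q$-variety that is homogeneous under a semisimple $\mathbb Q$-group has a $\mathbb Q$-point if it has a $\mathbb Q_v$-point for every $v\le\infty$.

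## 3. Proof of Theorem A

**Lemma 1.** *Let $\Gamma,\Lambda\le G$ be irreducible lattices with commensurable profinite completions, and suppose $\operatorname{rank}_{\mathbb Q}\Gamma>0$. Then the groups $\mathbf G$ and $\mathbf H$ attached to them by* (A) *are locally isomorphic.*

*Proof.* Passing to a finite index subgroup, or dividing by a finite normal subgroup, does not change the commensurability class of a profinite completion. So there are finite index subgroups $\Gamma_1\le\mathbf G(\mathbb Z)$ and $\Lambda_1\le\mathbf H(\mathbb Z)$ with $\widehat{\Gamma_1}\cong\widehat{\Lambda_1}$.

Fix a prime $p$. The inclusion of $\Lambda_1$ into the profinite group $\mathbf H(\mathbb Z_p)$ extends to $\widehat{\Lambda_1}$, which gives a homomorphism
$$\rho\colon\Gamma_1\longrightarrow\widehat{\Gamma_1}\cong\widehat{\Lambda_1}\longrightarrow\mathbf H(\mathbb Z_p).$$
The $p$-adic closure of $\rho(\Gamma_1)$ contains $\Lambda_1$, so $\rho(\Gamma_1)$ is Zariski dense. By (S), $\rho$ agrees on a finite index subgroup with a morphism $f_p\colon\mathbf G\to\mathbf H$. This morphism has dense image, so it is surjective. It is defined over $\mathbb Q_p$ because it maps a Zariski dense subset of $\mathbf G(\mathbb Q_p)$ into $\mathbf H(\mathbb Q_p)$.

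Surjectivity and (A) give
$$\dim\mathbf H\le\dim\mathbf G=\dim G\le\dim\mathbf H ,$$
so equality holds throughout. Hence $f_p$ has finite kernel, and it is an isomorphism since $\mathbf G$ is adjoint.

The equality of dimensions also shows that $\mathbf G(\mathbb R)$ and $\mathbf H(\mathbb R)$ both have the Lie algebra of $G$. An adjoint group is the identity component of the automorphism group of its Lie algebra, so $\mathbf G\cong\mathbf H$ over $\mathbb R$. ∎

Call a parabolic subgroup $\mathbf P\le\mathbf G$ *symmetric* if $\alpha(\mathbf P)$ is conjugate to $\mathbf P$ for every automorphism $\alpha$ of the complex algebraic group $\mathbf G$.

**Lemma 2.** *Let $\mathbf G$ be a $\mathbb Q$-simple group whose complex simple factors are not of type $D_{2n}$. Then every minimal parabolic $\mathbb Q$-subgroup $\mathbf P\le\mathbf G$ is symmetric.*

*Proof.* Choose a maximal torus $\mathbf T\le\mathbf P$ defined over $\mathbb Q$. Let $\Phi$ be the root system of $\mathbf G$ with respect to $\mathbf T$, let $W$ be its Weyl group, and let $\Psi\subset\Phi$ be the set of roots of $\mathbf P$. Two parabolic subgroups containing $\mathbf T$ are conjugate exactly when their sets of roots lie in the same $W$-orbit.

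Write $\Phi_i$ for the irreducible components of $\Phi$, so that $W=\prod W_i$, and put $\Psi_i=\Psi\cap\Phi_i$. The group $\operatorname{Aut}(\mathbb C)$ acts on $\Phi$ by automorphisms and preserves $\Psi$. It permutes the $\Phi_i$ transitively, because $\mathbf G$ is $\mathbb Q$-simple.

The set $-\Psi$ is also preserved, so the opposite parabolic subgroup is defined over $\mathbb Q$. It has the same dimension as $\mathbf P$, so by (P) it is minimal and conjugate to $\mathbf P$. Thus $-\Psi_j\in W_j\Psi_j$ for every $j$. By (R), it follows that
$$b\Psi_j\in W_j\Psi_j\qquad\text{for all } j \text{ and all } b\in\operatorname{Aut}(\Phi_j).\tag{$*$}$$

Now let $\alpha$ be an automorphism of $\mathbf G$. After composing with an inner automorphism, we may assume $\alpha(\mathbf T)=\mathbf T$. Then $\alpha(\mathbf P)$ has set of roots $a\Psi$ for some $a\in\operatorname{Aut}(\Phi)$. Given $j$, choose $\sigma\in\operatorname{Aut}(\mathbb C)$ with $\sigma\Phi_j=a^{-1}\Phi_j$. Then $a\sigma$ preserves $\Phi_j$. Since $\sigma\Psi=\Psi$, $(*)$ gives
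$$a\Psi\cap\Phi_j=a\sigma\Psi_j\in W_j\Psi_j .$$
This holds for every $j$, so $a\Psi\in W\Psi$. ∎

**Lemma 3.** *Let $\mathbf G$ and $\mathbf H$ be locally isomorphic semisimple $\mathbb Q$-groups, and let $\mathbf P\le\mathbf G$ be a symmetric parabolic $\mathbb Q$-subgroup. Then $r(\mathbf P)\le\operatorname{rank}_{\mathbb Q}\mathbf H$.*

*Proof.* Let $X$ be the set of subgroups $f(\mathbf P)$, where $f\colon\mathbf G\to\mathbf H$ runs through all complex isomorphisms. Since $\mathbf P$ is symmetric, $X$ is a single conjugacy class of parabolic subgroups of $\mathbf H$. Taking Lie algebras identifies it with a closed $\mathbf H$-orbit in a Grassmannian of $\operatorname{Lie}\mathbf H$. It is stable under $\operatorname{Aut}(\mathbb C)$, because $\sigma(f(\mathbf P))=({}^\sigma\! f)(\mathbf P)$. So $X$ is a projective homogeneous $\mathbb Q$-variety, and its $F$-points are its members defined over $F$.

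Each local isomorphism $f_v$ gives a point $f_v(\mathbf P)\in X(\mathbb Q_v)$. By (H), some $\mathbf P'\in X$ is defined over $\mathbb Q$. By (P), $\mathbf P'$ is conjugate to $f_p(\mathbf P)$ under $\mathbf H(\mathbb Q_p)$. Hence $\mathbf P\cong\mathbf P'$ over $\mathbb Q_p$ for every prime $p$.

The group $\operatorname{Aut}(\mathbb C)$ acts on
$$V=\operatorname{Hom}(\mathbf P,\mathbb G_m)\otimes\mathbb Q\qquad\text{and}\qquad V'=\operatorname{Hom}(\mathbf P',\mathbb G_m)\otimes\mathbb Q$$
through a common finite Galois group $\Theta=\operatorname{Gal}(E/\mathbb Q)$. The image of $\operatorname{Aut}(\mathbb C/\mathbb Q_p)$ in $\Theta$ is a decomposition group $\Theta_p$ at $p$. By the previous paragraph, $V\cong V'$ as representations of $\Theta_p$.

By Chebotarev's theorem, every element of $\Theta$ is conjugate into some $\Theta_p$, so it has the same trace on $V$ and on $V'$. Averaging traces over $\Theta$ gives
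$$r(\mathbf P)=\dim V^\Theta=\dim (V')^\Theta=r(\mathbf P')\le\operatorname{rank}_{\mathbb Q}\mathbf H .\qquad∎$$

*Proof of Theorem A.* By symmetry, it suffices to show $\operatorname{rank}_{\mathbb Q}\Gamma\le\operatorname{rank}_{\mathbb Q}\Lambda$. We may assume that the left side is positive. By Lemma 1, $\mathbf G$ and $\mathbf H$ are locally isomorphic. A minimal parabolic $\mathbb Q$-subgroup $\mathbf P\le\mathbf G$ is symmetric by Lemma 2. So (P) and Lemma 3 give
$$\operatorname{rank}_{\mathbb Q}\Gamma=r(\mathbf P)\le\operatorname{rank}_{\mathbb Q}\mathbf H=\operatorname{rank}_{\mathbb Q}\Lambda .\qquad∎$$

**Remarks.**

1. Lemma 1 only needs a continuous epimorphism from an open subgroup of $\widehat\Gamma$ onto an open subgroup of $\widehat\Lambda$. Lemmas 2 and 3 then apply in both directions. So for non-uniform $\Gamma$, this weaker hypothesis already gives the conclusion of Theorem A.

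2. The principle (H) holds in every type, including $D_{2n}$, where Theorem A fails. What fails there is Lemma 2. The variety $X$ can then be disconnected, with its local points lying on different components at different places.

## 4. Complement: type $D_{2n}$

The same lemmas locate the exception. The examples can be written down explicitly, without the Poitou–Tate duality used in [K].

**Theorem B** (Kammeyer [K, Theorem 2]).

1. *Let $G$ have absolute type $D_{2n}$ with $n\ge3$. If two irreducible lattices in $G$ have commensurable profinite completions and different $\mathbb Q$-ranks, then these ranks are $n$ and $n-1$.*
2. *For every $n\ge2$, the group $\operatorname{Spin}(2n,2n)$ contains lattices of $\mathbb Q$-ranks $n$ and $n-1$ with commensurable profinite completions.*

*Proof.* (1) Suppose $\operatorname{rank}_{\mathbb Q}\Gamma>\operatorname{rank}_{\mathbb Q}\Lambda$. By Lemma 1, $\mathbf G=\operatorname{Res}_{k/\mathbb Q}\mathbf G'$ and $\mathbf H$ are locally isomorphic.

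Conjugacy classes of parabolic $\mathbb Q$-subgroups $\mathbf P_I\le\mathbf G$ correspond to sets $I$ of distinguished orbits in the Tits index of $\mathbf G'$, with $r(\mathbf P_I)=|I|$. The only nontrivial diagram symmetry swaps the two end nodes of the fork. If it preserves $I$, then $(*)$ holds for $\mathbf P_I$, and the last paragraph of the proof of Lemma 2 shows that $\mathbf P_I$ is symmetric.

By Lemma 3, a minimal parabolic $\mathbb Q$-subgroup of $\mathbf G$ is not symmetric. So exactly one of the two end nodes of the fork is distinguished. Over a number field, the only such index is ${}^1D^{(2)}_{2n,n}$, which has rank $n$ [T, Table II]. Omitting that node gives a symmetric $\mathbf P_I$ with $|I|=n-1$. Lemma 3 now yields $\operatorname{rank}_{\mathbb Q}\mathbf H\ge n-1$.

(2) We use a known anisotropic involution that is locally hyperbolic; compare [BBP, §3.4]. Let $B_1$, $B_2$ and $B$ be the quaternion algebras over $\mathbb Q$ ramified exactly at $\{2,3\}$, $\{5,7\}$ and $\{2,3,5,7\}$, respectively. The tensor product of the canonical involutions on $B_1\otimes B_2\cong M_2(B)$ is orthogonal. It is therefore adjoint to a skew-hermitian form $h_0$ of rank two over $B$.

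The form $h_0$ is anisotropic, because $\operatorname{Spin}(h_0)\cong\operatorname{SL}_1(B_1)\times\operatorname{SL}_1(B_2)$ [KMRT, §15.B]. At every place, one of the $B_i$ splits and its canonical involution becomes hyperbolic. Hence $h_0$ is hyperbolic over every $\mathbb Q_v$.

Let $h$ be the sum of $n$ hyperbolic planes over $B$, and let $h'$ be the sum of $h_0$ and $n-1$ hyperbolic planes. The groups $\operatorname{Spin}(h)$ and $\operatorname{Spin}(h')$ have type $D_{2n}$, are locally isomorphic, and split over $\mathbb R$. Their $\mathbb Q$-ranks are the Witt indices $n$ and $n-1$. Their groups of integral points are lattices in $\operatorname{Spin}(2n,2n)$.

Both groups are simply connected and $\mathbb Q$-isotropic of real rank at least two, so their congruence kernels are finite ([Ra]; see also [PR2]). By strong approximation, the two profinite completions are commensurable with
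$$\prod_p\operatorname{Spin}(h)(\mathbb Z_p)\qquad\text{and}\qquad\prod_p\operatorname{Spin}(h')(\mathbb Z_p).$$
Corresponding factors are commensurable for every $p$. For almost all $p$, both are isomorphic to the $\mathbb Z_p$-points of the split simply connected group of type $D_{2n}$. So the products are commensurable. ∎

A lattice is uniform exactly when its $\mathbb Q$-rank is zero. Theorems A and B therefore also recover [K, Theorem 4]: outside type $D_4$, uniformity is a profinite property among irreducible lattices in $G$.

## References

- [BBP] E. Bayer-Fluckiger, N. Bhaskhar, R. Parimala, *Hasse principle for $G$-quadratic forms*, arXiv:1305.3161.
- [BL] H. Bass, A. Lubotzky, *Nonarithmetic superrigid groups: counterexamples to Platonov's conjecture*, Ann. of Math. 151 (2000), 1151–1173.
- [B1] A. Borel, *Density and maximality of arithmetic subgroups*, J. reine angew. Math. 224 (1966), 78–89.
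- [B2] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.
- [Bou] N. Bourbaki, *Lie Groups and Lie Algebras, Chapters 4–6*, Springer, 2002.
- [Ch] V. I. Chernousov, *The Hasse principle for groups of type $E_8$*, Dokl. Akad. Nauk SSSR 306 (1989), 1059–1063.
- [Co] K. Corlette, *Archimedean superrigidity and hyperbolic geometry*, Ann. of Math. 135 (1992), 165–182.
- [GS] M. Gromov, R. Schoen, *Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one*, Publ. Math. IHÉS 76 (1992), 165–246.
- [H] G. Harder, *Bericht über neuere Resultate der Galoiskohomologie halbeinfacher Gruppen*, Jber. Deutsch. Math.-Verein. 70 (1967/68), 182–216.
- [K] H. Kammeyer, *Profinite recognition of uniformity*, arXiv:2610.17041.
- [KK] H. Kammeyer, S. Kionke, *Adelic superrigidity and profinitely solitary lattices*, Pacific J. Math. 313 (2021), 137–158.
- [KMRT] M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, *The Book of Involutions*, Amer. Math. Soc., 1998.
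- [M] G. A. Margulis, *Discrete Subgroups of Semisimple Lie Groups*, Springer, 1991.
- [PR1] G. Prasad, A. S. Rapinchuk, *Weakly commensurable arithmetic groups and isospectral locally symmetric spaces*, Publ. Math. IHÉS 109 (2009), 113–184.
- [PR2] G. Prasad, A. S. Rapinchuk, *Developments on the congruence subgroup problem after the work of Bass, Milnor and Serre*, arXiv:0809.1622.
- [Ra] M. S. Raghunathan, *On the congruence subgroup problem*, Publ. Math. IHÉS 46 (1976), 107–161; part II, Invent. Math. 85 (1986), 73–117.
- [T] J. Tits, *Classification of algebraic semisimple groups*, Proc. Sympos. Pure Math. 9, Amer. Math. Soc., 1966, 33–62.
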